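# Skyrmions with an infinite lifetime in a ferromagnetic Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**A condensate of spin-1/2 atoms admits the point-like textures introduced by Skyrme [1]. For spin-independent interactions, Al Khawaja and Stoof [2] argued that such a skyrmion is metastable and decays when its core atoms tunnel out. Stable skyrmions have since been found numerically with the help of phase separation [3], of unequal scattering lengths combined with rotation or a laser beam [4,5], or of a non-Abelian gauge field [6]. For spin-independent interactions, specially designed traps have been proposed [7,8]. Here we prove that a weak spin-independent obstacle in a uniform gas is sufficient. In particular, we show that a repulsive ring, however weak, supports a skyrmion at rest with any prescribed winding number and number of core atoms, provided that its radius is large enough. This skyrmion is a strict local minimum of the Gross-Pitaevskii energy at fixed number of core atoms. It is stable for all times against all small three-dimensional perturbations. The result holds for exactly spin-independent interactions, and also for every miscible mixture with repulsive interactions. Finally, we show that the smooth-profile trap solutions of Refs. [7,8] are saddle points.**

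A skyrmion can be viewed as a vortex ring in one spin component, whose core is filled with atoms of the other component that circulate along the ring [3,9]. It can decay in three ways: the ring can shrink, the core atoms can leak out, and their circulation can unwind. A repulsive ring-shaped obstacle prevents the first, because the tension of a large vortex ring exerts a force per unit length that vanishes as the radius grows. The second is prevented if the core atoms occupy a true bound state of the vortex. Their chemical potential then lies below the spin-wave continuum, and there are no states into which they can tunnel.

The third channel is the delicate one. A circulating gas is energetically stable only if its atoms repel each other. For spin-independent interactions this is not obvious, since a core atom can displace a majority atom without changing the total density. We show that the pinned vortex nevertheless leaves a strictly positive effective repulsion, which is enough to protect the current.

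The binding of a second condensate to a vortex goes back to Witten [10], and current-carrying loops to Davis and Shellard [11]. Metlitski and Zhitnitsky [12] discussed such loops in atomic gases. The pinning of single-component vortex rings was studied numerically in Ref. [13], and stationary rings in slowly varying potentials were constructed in Ref. [14]. Lin, Lin and Wei [15] proved the existence of skyrmions as critical points of two-component functionals. To our knowledge, no proof of stability has been given for a skyrmion at rest that is held only by a spin-independent potential.

We consider a gas that far from the obstacle has density $n_0$ and all spins up. Lengths are measured in units of $\xi=1/\sqrt{8\pi a_{11}n_0}$, energies in units of the chemical potential, and the wave function $\psi=(\psi_1,\psi_2)$ in units of $\sqrt{n_0}$. The energy is

$$
E[\psi]=\int d^3x\left[|\nabla\psi|^2+V|\psi|^2+\tfrac12P^2+\tfrac12\lambda|\psi_2|^4\right],\qquad P=|\psi_1|^2-1+g|\psi_2|^2, \tag{1}
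$$

where $g=a_{12}/a_{11}$ and $\lambda=(a_{11}a_{22}-a_{12}^2)/a_{11}^2$ in terms of the scattering lengths. The model of Ref. [2] has $g=1$ and $\lambda=0$, and phase separation requires $\lambda<0$. The equations of motion,

$$
i\partial_t\psi_1=(-\Delta+V+P)\psi_1,\qquad i\partial_t\psi_2=(-\Delta+V+gP+\lambda|\psi_2|^2)\psi_2, \tag{2}
$$

conserve $E$ and the number of core atoms $N[\psi]=\int d^3x\,|\psi_2|^2$.

In cylindrical coordinates $(r,\varphi,z)$ we write $r-R+iz=se^{i\vartheta}$, so that $s$ is the distance to a circle of radius $R$. The obstacle is $V=U(s)$. Here $U\not\equiv0$ is any smooth, compactly supported, radial function on the plane that does not increase with $s$. Its height may be arbitrarily small.

**Theorem.** *Fix $U$ and $g>0$. There is a $\lambda_0>0$ with the following property. For every $\lambda>-\lambda_0$, every $N>0$, every integer $Q\ne0$ and all sufficiently large $R$, Eq. (2) has a smooth solution $(u,e^{-i\mu_ct}v)$, with $\mu_c<0$ and $\int|v|^2=N$, such that:*

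*(i) The density $|u|^2+|v|^2$ vanishes nowhere, $(u,v)\to(1,0)$ at infinity, and the normalized spinor has winding number $Q$ as a map from $S^3$ to $S^3$.*

*(ii) For $\psi\in(u,v)+H^1(\mathbb R^3)$ let $F=E-\mu_cN$ and*

$$
d(\psi)^2=\|\nabla(\psi_1-u)\|_2^2+\big\||\psi_1|^2-|u|^2\big\|_2^2+\min_\alpha\|\psi_2-e^{i\alpha}v\|_{H^1}^2 .
$$

*Then $c\,d(\psi)^2\le F[\psi]-F[u,v]\le C\,d(\psi)^2$ whenever $d(\psi)$ is small enough.*

*(iii) Every solution of Eq. (2) that starts in this class with sufficiently small $d$ exists for all times and obeys $d(\psi(t))\le C\,d(\psi(0))$.*

The constants $c,C>0$ and the allowed size of the perturbation depend on the parameters, including $R$. No symmetry is imposed on the perturbation. The proof is given in the Appendix. Its central estimate shows that a modulation of the core density costs an energy proportional to $N/R$, while the current can release at most an amount proportional to $Q^2/R^2$.

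The obstacle can be made as weak as desired, but it cannot be removed. For $V=0$, $\lambda\ge0$ and $\mu_c\le0$, Derrick's scaling argument [16] excludes every nontrivial static solution of finite energy.

It is also important that the two components have different chemical potentials. The trap solutions of Refs. [7,8] have a single chemical potential, and for these we obtain the opposite conclusion.

**Proposition.** *Let $g=1$ and $\lambda=0$. Let $\psi=\sqrt\rho\,\zeta$, with $|\zeta|=1$, be a time-independent solution in any spin-independent potential. Suppose that it is smooth for $\mathbf x\neq0$, that $0<\rho\le C/|\mathbf x|$ there, and that $\zeta$ is not constant. Then an arbitrarily small, compactly supported change of $\zeta$ at fixed $\rho$ lowers the energy.*

This covers the profiles $\rho\propto1/|\mathbf x|$ and $\rho\propto1/(1+|\mathbf x|^2)$ of Ref. [7], and the family $\rho\propto|\mathbf x|^{k-1}/(1+|\mathbf x|^2)^k$, $k>2$, of Ref. [8]. The stability criterion of Ref. [8] omits the negative term $-\rho|\nabla\zeta|^2|\delta\zeta|^2$, which arises at second order from the normalization of the spinor.

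Finally, we describe the texture and its dynamics. The spin is fully reversed on a circle close to the center line of the obstacle. The density on that circle is of order $N/R$. The core atoms carry angular momentum $\hbar Q$ each, and the transverse spin precesses uniformly at frequency $|\mu_c|$ while both densities remain constant.

The distance $d$ does not control the field pointwise, but it protects the winding number at any fixed resolution. Smoothing $\psi$ over a length $\ell$ turns the bound in (iii) into a uniform bound of order $\ell^{-1/2}d$, by the Sobolev and Hölder inequalities. For small $\ell$ and sufficiently small $d(\psi(0))$, the smoothed field therefore never vanishes and has winding number $Q$ at all times.

These are statements of mean-field theory, and they do not include atom loss or thermal and quantum fluctuations. The proof also gives no numerical value for the smallest allowed radius.

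## Appendix

Until $R$ is fixed at the end of step 6, $c$ and $C$ denote positive constants independent of $R$, and $o(1)$ refers to $R\to\infty$. The norms $\|\cdot\|_p$ are taken on $\mathbb R^3$. On a half-plane of constant $\varphi$ we use the coordinates $y=(r-R,z)$, the measure $d\sigma=(r/R)\,dr\,dz$ and its $L^2$ norm $\|\cdot\|_\sigma$. On bounded sets of $y$, $d\sigma$ tends to $d^2y$.

**1. The straight vortex.** We first need a planar vortex $u_\infty=f(s)e^{i\vartheta}$ with

$$
-f''-\frac{f'}s+\frac f{s^2}+W_\infty f=0,\qquad W_\infty=U+f^2-1. \tag{3}
$$

The constant 1 is a supersolution. The function $(1-A/s^2)_+^2$ is a subsolution if $A\ge5$ and $U=0$ for $s^2\geq A$. Indeed, with $x=A/s^2\le1$, the required inequality follows from $8x(1-2x)+(1-x)^2\le5(1-x)^2$.

Solving between these barriers on expanding annuli gives a solution with $0<f<1$. The singularity of the bounded function $u_\infty$ at the origin is removable, so $f(0)=0$ and $f'(0)>0$. For large $s$ we have $(-\Delta+f+f^2)(1-f)=f/s^2$. Comparison and interior estimates then give

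$$
1-f=\frac1{2s^2}+O(s^{-4}),\qquad f'=O(s^{-3}),\qquad f''=O(s^{-4}).
$$

If $f$ were not monotone, it would have a local maximum followed by a lower local minimum. By Eq. (3), $s^{-2}+W_\infty$ would be nonpositive at the first point and nonnegative at the second. This is impossible, because $s^{-2}$ and $f$ are smaller at the second point and $U$ is no larger. Thus $f'\ge0$.

With $T=-\partial_s^2-s^{-1}\partial_s+2s^{-2}+W_\infty$, Eq. (3) implies

$$
(T+2f^2)f'=\frac{2f}{s^3}-U'f,\qquad T\,\frac fs=\frac{2f'}{s^2}. \tag{4}
$$

The first right-hand side is positive, so $f'>0$ everywhere.

A core atom feels the potential $\widetilde W_\infty=U+g(f^2-1)$, which behaves as $-g/s^2$ at infinity. A fixed bump function of $(\log s)/k$ has kinetic energy $O(1/k)$ and potential energy below $-ck$ for large $k$. Hence $-\Delta+\widetilde W_\infty$ has a simple, isolated lowest eigenvalue $\mu_\infty<0$. Its normalized eigenfunction $\Phi_\infty(s)$ is positive and decays exponentially.

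**Lemma 1.** *For $\eta\in H^1(\mathbb R^2)$ and real $\tau$, the form*

$$
S[\eta,\tau]=\int d^2y\left[|\nabla\eta|^2+W_\infty|\eta|^2+2\left(\mathrm{Re}\,\bar u_\infty\eta+\tau\Phi_\infty^2\right)^2\right]
$$

*is nonnegative. If $\eta_j\to\eta$ in $L^2_{\rm loc}$ and $S[\eta_j,\tau]\to0$, then $\tau=0$ and $\eta$ is a real multiple of $iu_\infty$.*

*Proof.* We adapt the Fourier decomposition used for the free vortex in Refs. [17,18]. By density we may take the arguments of $S$ to be smooth and compactly supported away from the origin. Write $\eta=e^{i\vartheta}(A+iB)$. The form decouples into the radial part, the modes $(A,B)=(A_k\cos k\vartheta,-B_k\sin k\vartheta)$ with $k\ge1$, and their rotated copies.

For the radial part $A=fp$, $B=fq$, Eq. (3) gives

$$
2\pi\int s\,ds\left[f^2(p'^2+q'^2)+2(f^2p+\tau\Phi_\infty^2)^2\right].
$$

Mode $k$ contributes $\pi S_k$, where

$$
S_k=\int s\,ds\left[A_k'^2+B_k'^2+\Big(\frac{k^2+1}{s^2}+W_\infty\Big)(A_k^2+B_k^2)-\frac{4k}{s^2}A_kB_k+2f^2A_k^2\right].
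$$

Setting $A_1=f'\hat A$ and $B_1=(f/s)\hat B$ and using Eq. (4), we find

$$
S_1=\int s\,ds\left[f'^2\hat A'^2+\frac{f^2}{s^2}\hat B'^2+\frac{2ff'}{s^3}(\hat A-\hat B)^2-U'ff'\hat A^2\right].
$$

Moreover, $S_k\ge S_1[A_k,B_k]+(k-1)^2\int(A_k^2+B_k^2)\,ds/s$.

All these terms are nonnegative and lower semicontinuous under local $L^2$ convergence. If they vanish, the modes $k\ge2$ are zero. So are the modes $k=1$, because $U'\not\equiv0$. In the radial part $p$ and $q$ are constant and $f^2p=-\tau\Phi_\infty^2$. Letting $s\to0$ gives $\tau=0$, and then $p=0$. ∎

The conclusion $\tau=0$ expresses the effective repulsion between the core atoms.

**2. An approximate ring.** Let $\theta_0$ be half the solid angle subtended by the circle $s=0$. It is harmonic, defined modulo $2\pi$, and its gradient is the Biot-Savart field of the circle. The classical expansion of that field [19] gives

$$
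|\nabla\theta_0|\le\frac Cs\quad\text{everywhere},\qquad|\nabla(\theta_0-\vartheta)|\le\frac CR\log\frac Rs\quad\text{for }s\le R/2 .
$$

The difference $\theta_0-\vartheta$ vanishes at $z=0$. At infinity $\theta_0\to0$ and $\nabla\theta_0=O(|\mathbf x|^{-3})$ for fixed $R$.

We define $u_0=f_Re^{i\theta}$ using smooth cutoffs in $s$. The phase $\theta$ goes over from $\vartheta$ to $\theta_0$ in $1\le s\le2$. The modulus $f_R$ goes over from $f$ to 1 in $R/4\le s\le R/2$. Put $W_0=W_\infty(s)$ for $s<2$ and $W_0=\mathrm{Re}(\Delta u_0/u_0)$ for $s\ge2$. The errors are

$$
e=(-\Delta+W_0)u_0,\qquad M=V+|u_0|^2-1-W_0 .
$$

For $s<2$ we have $M=0$ and $e=O(R^{-1}\log R)$, since $\Delta=\Delta_y+r^{-1}\partial_r$. For $s\ge2$ we have $e=-2ie^{i\theta_0}\nabla f_R\cdot\nabla(\theta_0-\vartheta)$, which is $O(s^{-3}R^{-1}\log R)$ and vanishes beyond $R/2$. For $2\le s\le R/4$,

$$
M=|\nabla\theta_0|^2-\frac1{s^2}-\frac{f'\cos\vartheta}{rf}=O\Big(\frac{\log R}{Rs}\Big),
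$$

and $M=O(s^{-2})$ for $s\geq R/4$. It follows that

$$
\|e\|_p\le CR^{1/p-1}\log R,\qquad\|M\|_2^2\le\frac{C\log^3R}{R},\qquad\|M\|_\infty+\|W_0-W_\infty(s)\|_\infty=o(1). \tag{5}
$$

**3. Coercivity on a half-plane.** Consider axisymmetric $u$, real axisymmetric $W$ and a real function $h$ on the half-plane such that

$$
R^{-1}+\|u-u_0\|_{C^1}+\|W-W_\infty(s)\|_\infty+\|h-\Phi_\infty^2(s)\|_\sigma\le\varepsilon. \tag{6}
$$

Fix a large $L$ and take $\varepsilon$ small, so that $|\nabla u|$, $|W|$ and $1-|u|$ are all small for $s\ge L$. Let $\omega(s)$ be a cutoff that equals 0 for $s\le L$ and 1 for $s\ge2L$.

For a function $\eta$ on the half-plane, let $q_0$ be the mean of $\mathrm{Im}(\eta/u)$ over $L<s<2L$. We separate the phase fluctuation by writing

$$
q=q_0+\omega\,[\mathrm{Im}(\eta/u)-q_0],\qquad w=\eta-iqu,\qquad[\eta]^2=\|\nabla q\|_\sigma^2+\|\nabla w\|_\sigma^2+\|w\|_\sigma^2 .
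$$

Define

$$
\mathcal B[\eta,h]=\int d\sigma\left[|\nabla w+iu\nabla q|^2+2\nabla q\cdot\mathrm{Im}(\bar w\nabla u)+W|w|^2+2(\mathrm{Re}\,\bar uw+h)^2\right].
$$

With $e=(-\Delta+W)u$, we have $(-\Delta+W)(iqu)=iqe-iu\Delta q-2i\nabla q\cdot\nabla u$. For $\eta\in H^1$, integration by parts then gives

$$
\int d\sigma\left[|\nabla\eta|^2+W|\eta|^2+2(\mathrm{Re}\,\bar u\eta+h)^2\right]=\mathcal B[\eta,h]+\int d\sigma\,\mathrm{Re}\left[(q^2\bar u+2iq\bar w)e\right]. \tag{7}
$$

This identity holds for any decomposition $\eta=w+iqu$ with real $q$, and also in the plane.

**Lemma 2.** *There are $\varepsilon,c_1>0$, depending only on $U$ and $g$, such that Eq. (6) implies $\mathcal B[\eta,\tau h]\ge c_1([\eta]^2+\tau^2)$.*

*Proof.* For $s\ge2L$ we have $w=pu$ with $p$ real. By the choice of $L$, the integrand of $\mathcal B[\eta,\tau h]$ is there at least $c(|\nabla p|^2+|\nabla q|^2+p^2)-2\tau^2h^2$.

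For $s\le2L$ set $\tilde\eta=\eta-iq_0u$. Then $q-q_0=\omega\,\mathrm{Im}(\tilde\eta/u)$ and $\nabla w+iu\nabla q=\nabla\tilde\eta-i(q-q_0)\nabla u$. The integrand is therefore at least $\frac14|\nabla\tilde\eta|^2-C|\tilde\eta|^2$. Together these bounds give

$$
\mathcal B[\eta,\tau h]\ge c[\eta]^2-C\tau^2-C\int_{s\le2L}d\sigma\,|\tilde\eta|^2. \tag{8}
$$

If the lemma fails, there is a sequence with $\varepsilon\to0$, $[\eta]^2+\tau^2=1$ and $\limsup\mathcal B\le0$. Along a subsequence $\tau\to\tau_*$, and $(q-q_0,w)\to(q_*,w_*)$ weakly in $H^1$ on every disc. Here $\nabla q_*\in L^2(\mathbb R^2)$ and $w_*\in H^1(\mathbb R^2)$. Put $\eta_*=w_*+iq_*u_\infty$. By Eq. (8) and Rellich's theorem, $(\eta_*,\tau_*)\ne0$.

On each disc we use weak lower semicontinuity, and outside it we use the lower bound $-2\tau^2h^2$. This shows that the planar version of $\mathcal B$ is nonpositive at the limit.

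In two dimensions there are compactly supported $q_j$ with $\nabla q_j\to\nabla q_*$ in $L^2$ and $q_j\to q_*$ in $L^2_{\rm loc}$. They are obtained by truncating $q_*$ and applying a logarithmic cutoff. By Eq. (7) with $e=0$, $S[w_*+iq_ju_\infty,\tau_*]$ converges to that nonpositive value. Lemma 1 now shows that $\tau_*=0$ and that $\eta_*/u_\infty$ is an imaginary constant. Its mean over $L<s<2L$ is zero, so $\eta_*=0$, a contradiction. ∎

**4. The core mode.** Let $\widetilde W$ be continuous and axisymmetric, with $\|\widetilde W-\widetilde W_\infty(s)\|_\infty=o(1)$. In the sector of angular momentum $Q$, the operator $-\Delta+\widetilde W$ has the form

$$
K[\gamma]=\int d\sigma\left[|\nabla\gamma|^2+(\widetilde W+Q^2/r^2)\gamma^2\right].
$$

**Lemma 3.** *For large $R$, $K$ has a simple lowest eigenvalue $\mu_c=\mu_\infty+o(1)$. Its eigenfunction $\Phi$, with $\|\Phi\|_\sigma=1$, is positive off the axis and satisfies*

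$$
\|\Phi-\Phi_\infty(s)\|_\sigma=o(1),\qquad\Phi\le C_2,\qquad K[\gamma]-\mu_c\|\gamma\|_\sigma^2\ge c_2\|\gamma^\perp\|_\sigma^2 .
$$

*Here $\gamma^\perp$ is the part of $\gamma$ orthogonal to $\Phi$, and $c_2,C_2$ depend only on $U$ and $g$.*

*Proof.* A cut-off copy of $\Phi_\infty$ shows that the infimum is at most $\mu_\infty+o(1)$. A normalized sequence with bounded $K$ has a local weak limit $\gamma_*$ with norm at most one. Since $\widetilde W_\infty$ vanishes at infinity and the centrifugal term is nonnegative,

$$
\liminf K\ge\int d^2y\left[|\nabla\gamma_*|^2+\widetilde W_\infty\gamma_*^2\right].
$$

For sequences orthogonal to the cut-off copy, $\gamma_*$ is orthogonal to $\Phi_\infty$. The right-hand side then exceeds $\mu_\infty$ by a fixed amount. The min-max principle gives a simple lowest eigenvalue and a uniform gap. For the ground states themselves, the same inequality forces $\gamma_*=\Phi_\infty$. No norm is lost, so the convergence is strong.

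Interior estimates bound $\Phi$ on any fixed disc in $y$. Outside a large disc $\widetilde W-\mu_c>0$. As $\Phi$ vanishes on the axis and at infinity, the maximum principle gives the same bound there. ∎

We set

$$
v=a\Phi e^{iQ\varphi},\qquad a^2=\frac N{2\pi R},
$$

so that $\int|v|^2=N$ and $|v|\le Ca$. By the uniform gap and the eigenvalue equation, $v\in H^2(\mathbb R^3)$ is a Lipschitz function of $\widetilde W\in L^\infty$, uniformly in $R$. Hence $|v|^2$ has norm $O(a)$ in $L^2\cap L^\infty$, and its Lipschitz constant in that norm is also $O(a)$.

**5. The exact solution.** We use the decomposition of step 3 with $u=u_0$. Let $X$ be the space of axisymmetric $\eta\in L^6$ with $\nabla\eta\in L^2$ and $\mathrm{Re}\,\bar u_0\eta\in L^2$. It is a Hilbert space with norm $\|\eta\|_X^2=\|\nabla q\|_2^2+\|w\|_{H^1}^2$, and its $H^1$ elements are dense. Define

$$
\mathcal L\eta=(-\Delta+W_0)\eta+2u_0\,\mathrm{Re}\,\bar u_0\eta .
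$$

By Sobolev's inequality, the last term of Eq. (7), multiplied by $2\pi R$, is at most $C\|e\|_{3/2}\|\eta\|_X^2$. Lemma 2 and Eq. (5) therefore make $\mathcal L$ coercive on $X$, uniformly in $R$.

Consider axisymmetric sources $G=G_1u_0+G_2$ with $G_1$ real. Let $\|G\|_Y$ be the infimum of $\|G_1\|_2+\|G_2\|_{6/5}+\|G_2\|_2$ over such decompositions. Since $\mathrm{Re}\,\bar u_0\eta=\mathrm{Re}\,\bar u_0w$, the Lax-Milgram theorem solves $\mathcal L\eta=G$ with $\|\eta\|_X\le C\|G\|_Y$.

The equation then bounds $\Delta w+iu_0\Delta q$ in $L^2$. For $s\ge2L$, where $w=pu_0$, division by $u_0$ separates $\Delta p$ from $\Delta q$. For $s\le2L$, Poincaré's inequality for $q-q_0$ gives a bound on $\Delta\tilde\eta$, and hence on $\Delta q=\Delta[\omega\,\mathrm{Im}(\tilde\eta/u_0)]$. Thus

$$
\|\eta\|_Z:=\|\nabla q\|_{H^1}+\|w\|_{H^2}\le C\|G\|_Y. \tag{9}
$$

This norm controls $q$ and $w$ uniformly, and both tend to zero at infinity.

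We look for a solution of the form $u=e^{iq}(u_0+w)$, with $n=|v|^2$. The stationary equation for $u$ becomes $\mathcal L\eta=G(\eta,n)$, where

$$
\begin{aligned}
G={}&-e+iqe-(M+gn)(u_0+w)+2i\nabla q\cdot\nabla w+iw\Delta q\\
&-(|\nabla q|^2+|w|^2)(u_0+w)-2w\,\mathrm{Re}\,\bar u_0w .
\end{aligned}
$$

The equation for $v$ is that of step 4, with $\widetilde W=V+g(|u_0+w|^2-1+gn)+\lambda n$. We iterate the map $(\eta,n)\mapsto(\mathcal L^{-1}G,|v|^2)$ on pairs with $n$ real, axisymmetric and continuous, in the norm $\|\eta\|_Z+a^{-1/2}\|n\|_{L^2\cap L^\infty}$.

The term $(M+gn)u_0$ is of type $G_1$. Each nonlinear term in $q$ and $w$ lies in $L^1\cap L^2$, because $H^1\subset L^6$ and $H^2\subset L^\infty$, and is at least quadratic in $\|\eta\|_Z$. The same embeddings give $\|(M+gn)w\|_Y\le C\|M+gn\|_2\|\eta\|_Z$. In addition, $\|qe\|_Y=o(1)\|\eta\|_Z$. The corresponding bounds hold for differences.

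By Eqs. (5) and (9) and step 4, the map sends the origin to a point of norm $o(1)$. On any ball of radius $o(1)$ its Lipschitz constant is $o(1)$. It is therefore a contraction on a ball whose radius tends to zero sufficiently slowly.

The fixed point is smooth by elliptic regularity and solves

$$
(-\Delta+W)u=0,\qquad(-\Delta+\widetilde W-\mu_c)v=0,\qquad W=V+|u|^2-1+gn .
$$

Both $u-u_0$ and $\Delta(u-u_0)=Wu-W_0u_0+e$ are uniformly $o(1)$. Hence Eq. (6) holds for $u$, $W$ and $h=\Phi^2$, now with zero residual.

We also have $\nabla u\in L^2\cap L^\infty$ and $b=|u|^2-1\in L^2$. The identity

$$
(-\Delta+2)b=-2|\nabla u|^2-2b^2-2|u|^2(V+gn)
$$

has an integrable right-hand side, so $b\in L^1$. Consequently $W,\widetilde W\in L^1\cap L^\infty$.

To prove (i), note that $v\ne0$ for $s\le1$ and $|u_0|\ge f(1)$ for $s\ge1$. The linear interpolation from $(u,v)$ to $(u_0,v)$ therefore never vanishes. For $(u_0,v)$ the spinor equals $(0,1)$ exactly at the $|Q|$ points with $s=0$ and $e^{iQ\varphi}=1$. At each of these points the Jacobian is $Qf'(0)^2/|v|^2$ times the same nonzero geometric factor. With the orientation that makes this factor positive, the winding number is $Q$.

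**6. The second variation.** For $\psi=(u+\eta,v+\chi)$ the stationary equations give the exact expansion

$$
\delta F=\int d^3x\left[|\nabla\eta|^2+W|\eta|^2+|\nabla\chi|^2+(\widetilde W-\mu_c)|\chi|^2+\tfrac12(\delta P)^2+\tfrac12\lambda(\delta n)^2\right], \tag{10}
$$

where $\delta n=2\,\mathrm{Re}\,\bar v\chi+|\chi|^2$ and $\delta P=2\,\mathrm{Re}\,\bar u\eta+|\eta|^2+g\,\delta n$. Let $\mathcal H[\eta,\chi]$ be its quadratic part.

We take $\eta$ smooth and compactly supported, with no symmetry, and impose $\mathrm{Im}\int\bar v\chi=0$. Write

$$
\chi=e^{iQ\varphi}(\gamma+i\beta),\qquad\gamma=\tau_1(\varphi)\Phi+\gamma^\perp,\qquad\beta=\tau_2(\varphi)\Phi+\beta^\perp .
$$

Let $\Gamma^2=\|\gamma^\perp\|_\sigma^2+\|\beta^\perp\|_\sigma^2$, and denote the average over $\varphi$ by $\langle\cdot\rangle$. The constraint reads $\langle\tau_2\rangle=0$.

We first treat the terms that contain $\eta$, leaving aside $|\partial_\varphi\eta|^2/r^2$. By Eq. (7) they equal $\mathcal B[\eta,ga\Phi\gamma]$ on each half-plane. To split off $\gamma^\perp$ we use $(x+x')^2\ge(1-\epsilon)x^2-x'^2/\epsilon$ with a small fixed $\epsilon$. Lemma 2 and the bound on $\Phi$ then give

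$$
\mathcal B[\eta,ga\Phi\gamma]\ge\tfrac12c_1\left([\eta]^2+g^2a^2\tau_1^2\right)-Ca^2\Gamma^2. \tag{11}
$$

The term $2\lambda a^2\|\Phi\gamma\|_\sigma^2$ is at least $-2\lambda_0C_2^2a^2(\tau_1^2+\Gamma^2)$. We choose $\lambda_0=c_1g^2/8C_2^2$, so that it uses up at most half of the $\tau_1^2$ term in Eq. (11).

It remains to estimate

$$
I=\frac1{2\pi R}\int d^3x\left[|\nabla\chi|^2+(\widetilde W-\mu_c)|\chi|^2\right].
$$

Take cutoffs with $\kappa_1^2+\kappa_2^2=1$ and gradients $O(1/R)$, such that $\kappa_1=1$ for $s\le R/4$ and $\kappa_1=0$ for $s\ge R/2$. Then $I$ is the sum of its values at $\kappa_1\chi$ and $\kappa_2\chi$, up to an error of at most $CR^{-2}\langle\int_{s\ge R/4}d\sigma\,|\chi|^2\rangle$.

On the support of $\kappa_2$ we have $\widetilde W-\mu_c\ge|\mu_\infty|/2$. On the support of $\kappa_1$ we have $R/2\le r\le3R/2$, and we use

$$
\langle|\partial_\varphi\chi|^2-Q^2|\chi|^2\rangle=\langle(\partial_\varphi\gamma)^2+(\partial_\varphi\beta)^2+4Q\gamma\,\partial_\varphi\beta\rangle\ge\langle\tfrac12(\partial_\varphi\beta)^2-8Q^2\gamma^2\rangle .
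$$

We apply Lemma 3 to $\kappa_1\gamma$ and $\kappa_1\beta$. Since $1-\kappa_1\le\kappa_2$, we have $\|\gamma^\perp\|_\sigma\le\|(\kappa_1\gamma)^\perp\|_\sigma+\|\kappa_2\gamma\|_\sigma$, and likewise for $\beta$. This yields

$$
I\ge\Big\langle c\,\Gamma^2+\frac2{9R^2}\|\kappa_1\partial_\varphi\beta\|_\sigma^2-\frac{32Q^2}{R^2}\|\gamma\|_\sigma^2-\frac C{R^2}\int_{s\ge R/4}d\sigma\,|\chi|^2\Big\rangle .
$$

By Lemma 3, $\int_{s\ge R/4}d\sigma\,\Phi^2=o(1)$. The last integral is thus at most $2\Gamma^2+o(1)(\tau_1^2+\tau_2^2)$. For the same reason, $\hat\tau=\int d\sigma\,\kappa_1\beta\Phi$ differs from $\tau_2$ by $o(1)\|\beta\|_\sigma$. The Cauchy-Schwarz and Wirtinger inequalities, together with $\langle\tau_2\rangle=0$, give

$$
\langle\|\kappa_1\partial_\varphi\beta\|_\sigma^2\rangle\ge\langle(\partial_\varphi\hat\tau)^2\rangle\ge\tfrac12\langle\tau_2^2\rangle-o(1)\langle\|\beta\|_\sigma^2\rangle .
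$$

Collecting all contributions, we obtain for large $R$

$$
\frac{\mathcal H}{2\pi R}\ge\Big\langle c[\eta]^2+\|r^{-1}\partial_\varphi\eta\|_\sigma^2+c\,\Gamma^2+\frac c{R^2}\tau_2^2+\Big(\frac{cN}R-\frac{CQ^2}{R^2}\Big)\tau_1^2\Big\rangle. \tag{12}
$$

Every coefficient is positive once $R$ is large enough. We now fix such an $R$ and allow constants to depend on it.

On each half-plane $\nabla\eta=\nabla w+iu\nabla q+iq\nabla u$. Regarding $q$ as an axisymmetric function on $\mathbb R^3$, we have $\|q\nabla u\|_2\le C\|\nabla q\|_2\|\nabla u\|_3$. Equation (12) therefore implies

$$
\mathcal H[\eta,\chi]\ge c\left(\|\nabla\eta\|_2^2+\|\chi\|_2^2\right). \tag{13}
$$

As $W\in L^{3/2}$, cutting off and smoothing extends Eq. (13) to all $\eta\in L^6$ with $\nabla\eta\in L^2$ and $\mathrm{Re}\,\bar u\eta\in L^2$.

**7. Nonlinear stability.** We keep the density variation $\delta P$ in Eq. (10) unexpanded, an idea used for the planar vortex in Ref. [20]. Rotate the phase of $\psi_2$ so as to minimize $\|\chi\|_2$. Then $\mathrm{Im}\int\bar v\chi=0$.

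Put $d_0^2=\|\nabla\eta\|_2^2+\|\chi\|_{H^1}^2$. For small $d$, the quantity $d_0^2+\|\delta P\|_2^2$ is comparable to $d^2$. All terms in Eq. (10) other than $\frac12\|\delta P\|_2^2$ are $O(d_0^2)$. This proves the upper bound in (ii), and reduces the lower bound to $\delta F\ge cd_0^2$.

Suppose that this fails along a sequence with $d_0\to0$, so that $\limsup\delta F/d_0^2\le0$. Then $\delta P/d_0$ is bounded in $L^2$. Let $(\eta_*,\chi_*)$ be a weak limit of $(\eta,\chi)/d_0$. We have $\delta n/d_0\to2\,\mathrm{Re}\,\bar v\chi_*$ strongly in $L^2$, and

$$
\delta P/d_0\rightharpoonup2\,\mathrm{Re}(\bar u\eta_*+g\bar v\chi_*)\quad\text{weakly in }L^2 .
$$

In particular $\mathrm{Re}\,\bar u\eta_*\in L^2$. The terms with $W$ and $\widetilde W$ converge, because these potentials are in $L^{3/2}$. Lower semicontinuity gives $\mathcal H[\eta_*,\chi_*]\le0$, so the limit is zero by Eq. (13). But then Eq. (10) gives $\liminf\delta F/d_0^2\ge\min(1,|\mu_c|)>0$, a contradiction. This proves (ii).

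After the factor $e^{-i\mu_ct}$ is removed, $(\eta,\chi)$ obeys a Schrödinger system whose nonlinearity is a cubic polynomial with smooth bounded coefficients. The standard subcritical theory [21] gives a unique local solution that is continuous in $H^1$, conserves $E$ and $N$, and continues as long as its $H^1$ norm stays bounded.

Since $F$ is conserved and $d(\psi(t))$ is continuous, (ii) yields $d(\psi(t))\le Cd(\psi(0))$ throughout the interval of existence. This bounds $\nabla\eta$ in $L^2$ and $\chi$ in $H^1$. Finally, $i\partial_t\eta=(-\Delta+W)\eta+\delta P\,(u+\eta)$ implies

$$
\left|\partial_t\|\eta\|_2^2\right|\le C\|\delta P\|_2\|\eta\|_2 .
$$

Thus $\|\eta\|_2$ grows at most linearly and the solution is global. This proves (iii).

**8. Proof of the Proposition.** We use a weighted version of Leung's argument for harmonic maps into spheres [22]. Regard $\zeta$ as a unit vector in $\mathbb R^4$. At fixed $\rho$, only the term $\int\rho|\nabla\zeta|^2$ of the energy varies.

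For a compactly supported field $\nu\perp\zeta$, replace $\zeta$ by $(\zeta+\epsilon\nu)/|\zeta+\epsilon\nu|$. The first variation vanishes, and the energy changes by

$$
\epsilon^2\int d^3x\,\rho\left(|\nabla\nu|^2-|\nabla\zeta|^2|\nu|^2\right)+O(\epsilon^3).
$$

Take $\nu_j=\kappa(\mathbf e_j-\zeta_j\zeta)$, where $\mathbf e_1,\dots,\mathbf e_4$ is the standard basis and $\kappa$ is a cutoff. Then

$$
\sum_j|\nu_j|^2=3\kappa^2,\qquad\sum_j|\nabla\nu_j|^2=3|\nabla\kappa|^2+2\kappa^2|\nabla\zeta|^2 .
$$

The four second variations therefore add up to $\int d^3x\,\rho\,(3|\nabla\kappa|^2-\kappa^2|\nabla\zeta|^2)$.

Let $\kappa$ be a logarithmic cutoff that equals 1 for $1/k\le|\mathbf x|\le k$ and is supported in $1/k^2\le|\mathbf x|\le k^2$. Because $\rho\le C/|\mathbf x|$, the positive term is $O(1/\log k)$. The sum is negative for large $k$, so at least one of the four variations lowers the energy. ∎
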